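\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand\F{{\mathbb F}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\Cay{{\mathrm{Cay}}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Strongly regular Cayley graphs]{Strongly regular Cayley graphs from
disjoint hemisystems: a short proof of a theorem of Momihara}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E30, 11T24 (primary), 05B10, 05B25 (secondary)}
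\keywords{Cayley graph, strongly regular graph, hemisystem, quadratic Gauss sum}

\begin{abstract}
We give a short, self-contained proof of Momihara's theorem on two infinite
families of strongly regular Cayley graphs on $(\F_{q^6},+)$. Gauss periods and
Gauss sums of higher order are replaced by one elementary fact on binary
quadratic forms, applied twice. The argument also yields graphs of negative
Latin square type with $r=M(q^2-1)/2$ for every $M$ and all sufficiently large
$q\equiv3\pmod4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A simple $k$-regular graph on $v$ vertices is {\it strongly regular} with
parameters $(v,k,\lambda,\mu)$ if two distinct vertices have $\lambda$ common
neighbours when they are adjacent, and $\mu$ when they are not. We are concerned
with the parameters
\begin{equation}\label{eq:par}
\bigl(q^6,\ r(q^3+1),\ -q^3+r^2+3r,\ r^2+r\bigr),
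\end{equation}
which are of {\it negative Latin square type}. For a subset $D=-D$ of
$\F_{q^6}^\ast$, the {\it Cayley graph} $\Cay(\F_{q^6},D)$ joins two elements of
$\F_{q^6}$ when their difference lies in $D$.

The classical example takes for $D$ the nonzero zeros of an elliptic quadratic
form over $\F_q$, and has $r=q^2-1$. A {\it hemisystem} of the corresponding
quadric is a point set containing half of the points of each of its lines, and
gives $r=(q^2-1)/2$. Cossidente and Penttila~\cite{CP} constructed hemisystems
for all odd $q$. Bamberg, Lee, Momihara and Xiang~\cite{BLMX} found a cyclotomic
family for $q\equiv3\pmod4$, using a partition of a conic from
\cite{DDMR,FMX}; see also \cite{MX1}. Momihara combined their method with
three-valued Gauss periods to obtain the following result.

\begin{theorem}[{\cite[Theorem~1.1]{M}}]\label{thm:main}
Let $q$ be a prime power and $r=M(q^2-1)/2$. The group $(\F_{q^6},+)$ carries a
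strongly regular Cayley graph with parameters \eqref{eq:par} if
\begin{itemize}
\item[(i)] $M=3$ and $q\equiv7\pmod{24}$, or
\item[(ii)] $M=7$ and $q\equiv11,51\pmod{56}$.
\end{itemize}
\end{theorem}

In the arXiv version of \cite{M}, the last two parameters are printed as
$q^3+r^2-3r$ and $r^2-r$. This is a sign misprint, since those values violate
$k(k-\lambda-1)=(v-k-1)\mu$. The values in \eqref{eq:par} agree with the
definition of negative Latin square type in \cite{M} and with the restatement of
the theorem in \cite{MX2}.

The proof in \cite{M} evaluates Gauss sums of large order. Through \cite{BLMX},
it rests on the Davenport--Hasse lifting and product formulas, on semi-primitive
Gauss sums, and on an induction that determines a sign. It also needs the
character values of the partition of the conic, and a proof that certain Gauss
periods are three-valued. Momihara and Xiang~\cite{MX2} later reached further odd
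values of $M$, building on the same proof.

In this paper, we prove Theorem~\ref{thm:main} from the basic properties of
quadratic forms and of the quadratic Gauss sum alone. We describe a hemisystem
$H$ by squaring in $\F_{q^6}$, so that its character values become sums attached
to binary quadratic forms, almost all of which cancel. A one-line identity then
gives a condition for two multiples of $H$ to be disjoint, and the connection set
is a union of $M$ disjoint multiples. The method also gives the following result,
which we have not found in the literature.

\begin{theorem}\label{thm:large}
Let $M\geq1$, and let $q\equiv3\pmod4$ be a prime power with
$q\geq9M^2\,4^{M-1}$. Then $(\F_{q^6},+)$ carries a strongly regular Cayley graph
with parameters \eqref{eq:par}, where $r=M(q^2-1)/2$.
\end{theorem}

Several of the objects and ideas below are not new. Up to notation, the set $X$
and Lemma~\ref{lem:h} come from \cite{DDMR,FMX} (see also
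\cite[Theorem~3.4]{BLMX}), and the set $H$ and Proposition~\ref{prop:H} come from
\cite{BLMX}. We give different proofs of both statements. The cancellation in
Proposition~\ref{prop:H} is of the kind that underlies the evaluation of Sali\'e
sums~\cite{Sa}. Disjointness of multiples of $H$ is implicit in the condition
``purely a subset'' of \cite{M}, and it is known that edge-disjoint unions
preserve negative Latin square type~\cite{vD}. When $W$ is a subgroup, condition
\eqref{eq:W} below appears in \cite[Section~4]{MX2}, under the extra hypothesis
of three-valued Gauss periods. None of these results is assumed here.

Section~\ref{sec:pre} fixes notation and contains the lemma on binary forms.
Section~\ref{sec:conic} treats the conic, Section~\ref{sec:con} constructs the
graphs, and Section~\ref{sec:find} completes the proof of
Theorem~\ref{thm:main}. Theorem~\ref{thm:large}, which is not needed for that
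proof, is established in Section~\ref{sec:dis}.

\section{Preliminaries}\label{sec:pre}

Throughout, $q\equiv3\pmod4$ is a prime power, $K=\F_{q^3}$, and
$\Tr\colon K\to\F_q$ is the trace. Let $\eta$ be the quadratic character of $K$.
It satisfies $\eta(s^q)=\eta(s)$. As $[K:\F_q]$ is odd, it restricts to the
quadratic character of $\F_q$; in particular $\eta(-1)=-1$. We write $\one_S$ for
the indicator function of a set $S$.

\subsection{Quadratic Gauss sums}
Let $F$ be $\F_q$ or $K$, let $\psi_F$ be its canonical additive character, and
put $G_F=\sum_{x\in F}\psi_F(x^2)$. Recall from \cite[Chapter~5]{LN} that
$\psi_K=\psi_{\F_q}\circ\Tr$ and
\begin{equation}\label{eq:gauss}
\sum_{x\in F}\psi_F(dx^2)=\eta(d)G_F\quad(d\in F^\ast),\qquad G_F^2=-|F|.
\end{equation}
For a binary quadratic form $B(u,v)=au^2+2buv+cv^2$ over $F$, put
$\det B=ac-b^2$ and
\[
\Delta(B)=\sum_{u,v\in F}\bigl(\psi_F(B(u,v))-\psi_F(-B(u,v))\bigr).
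\]

\begin{lemma}\label{lem:bin}
If $\det B\neq0$, then $\Delta(B)=0$. If $B=d\ell^2$, where $d\in F^\ast$ and
$\ell$ is a nonzero linear form, then $\Delta(B)=2\eta(d)|F|G_F$.
\end{lemma}

\begin{proof}
After a linear change of variables, $B=du^2+ev^2$ with $de\neq0$ in the first
case, and $B=du^2$ in the second. By \eqref{eq:gauss}, $\Delta(B)$ equals
$(\eta(d)\eta(e)-\eta(-d)\eta(-e))G_F^2$ and $(\eta(d)-\eta(-d))|F|G_F$,
respectively.
\end{proof}

\subsection{Cayley graphs on $\F_{q^6}$}
Write $L=\F_{q^6}=K(i)$, where $i^2=-1$. For $x=a+bi$ with $a,b\in K$, put
$\bar x=a-bi$, $\re x=a$ and $N(x)=x\bar x=a^2+b^2$. The norm $N$ maps $L^\ast$
onto $K^\ast$ with fibres of size $q^3+1$, and $x$ is a square in $L$ if and only
if $N(x)$ is a square in $K$. The characters of $(L,+)$ are the maps
$x\mapsto\psi_K(\re(\bar wx))$, $w\in L$. For a complex-valued function $g$ on
$L$, put
\[
\widehat g(w)=\sum_{x\in L}g(x)\,\psi_K(\re(\bar wx)).
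\]
We use the usual eigenvalue criterion in the following form.

\begin{lemma}\label{lem:srg}
Let $D=-D\subseteq L^\ast$ have size $r(q^3+1)$. If
$\widehat\one_D(w)\in\{r,r-q^3\}$ for all $w\neq0$, then $\Cay(L,D)$ is strongly
regular with parameters \eqref{eq:par}.
\end{lemma}

\begin{proof}
The characters form an eigenbasis of the adjacency matrix $A$, with eigenvalues
$\widehat\one_D(w)$. So $(A-rI)(A-(r-q^3)I)$ kills the nontrivial characters and
multiplies the trivial one by $(r^2+r)q^6$. Hence all its entries equal $r^2+r$,
and the off-diagonal entries give $\lambda$ and $\mu$.
\end{proof}

\section{A partition of a conic}\label{sec:conic}

In an $\F_q$-basis $e_1,e_2,e_3$ of $K$, the form $\Tr(s^2)$ has determinant
$\det(\Tr(e_je_k))=\det(e_j^{q^l})^2$. This is a nonzero square in $K$, hence in
$\F_q$. The form $s_1s_3-s_2^2$ has determinant $1/4$. Nondegenerate quadratic
forms over $\F_q$ are classified by their dimension and their determinant modulo
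squares \cite[Chapter~IV, \S1.7]{Se}. We may therefore give the elements $s\in K$
linear coordinates $(s_1,s_2,s_3)\in\F_q^3$ in which
\[
\Tr(s^2)=s_1s_3-s_2^2,\qquad\text{and so}\qquad
2\Tr(st)=s_1t_3-2s_2t_2+s_3t_1.
\]
Define
\[
p(u,v)=(u^2,uv,v^2)\in K,\qquad
X=\{p(u,v):(u,v)\in\F_q^2\setminus\{(0,0)\}\}.
\]
The parametrization is two-to-one, so $|X|=(q^2-1)/2$. Every nonzero solution of
$s_1s_3=s_2^2$ is a scalar multiple of some $p(u,v)$, and $-1$ is a nonsquare.
Hence $\{s\in K^\ast:\Tr(s^2)=0\}$ is the disjoint union of $X$ and $-X$.
Moreover,
\begin{equation}\label{eq:sq}
2\Tr\bigl(p(u,v)\,p(u',v')\bigr)=(uv'-u'v)^2.
\end{equation}
Put $h=\one_X-\one_{-X}$.

\begin{lemma}\label{lem:h}
For every $s\in K$,
\[
\sum_{t\in X}\bigl(\psi_K(st)-\psi_K(-st)\bigr)=-\eta(2)G_K\,h(s).
\]
\end{lemma}

\begin{proof}
Let $s\neq0$, the case $s=0$ being trivial. The left side is $\Delta(B)/2$, where
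\[
B(u,v)=\Tr(s\,p(u,v))=\tfrac12(s_3u^2-2s_2uv+s_1v^2)
\]
is a form over $\F_q$ with $\det B=\Tr(s^2)/4$. If $h(s)=0$, then $\det B\neq0$,
and both sides vanish by Lemma~\ref{lem:bin}. Otherwise \eqref{eq:sq} gives
$B=\frac12h(s)\ell^2$ with $\ell\neq0$, so
$\Delta(B)/2=\eta(2)h(s)\,qG_{\F_q}$. Finally,
$G_K=\sum_{s_1,s_2,s_3}\psi_{\F_q}(s_1s_3-s_2^2)=-qG_{\F_q}$.
\end{proof}

\begin{lemma}\label{lem:dis}
If $z\in K\setminus\F_q$ and $\eta(2(z+z^q))=-1$, then $X\cap zX=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $s,zs\in X$, so that $\Tr(s^2)=\Tr(z^2s^2)=0$. Put $z'=z^q$ and
$z''=z^{q^2}$. Expanding the traces, the terms in $s^{2q}$ and $s^{2q^2}$ cancel
in
\[
\Tr(z^2s^2)-(z'+z'')\Tr(zs^2)+z'z''\,\Tr(s^2)=s^2(z-z')(z-z'').
\]
As $z''-z=(z-z')^{q^2}$, we get $(z'+z'')\Tr(zs^2)=s^2(z-z')^{1+q^2}$, which is a
nonzero square. Hence $\eta(2\Tr(zs^2))=\eta(2(z'+z''))=\eta(2(z+z^q))=-1$. But
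$2\Tr(zs\cdot s)$ is a square by \eqref{eq:sq}, a contradiction.
\end{proof}

\section{Construction of the Cayley graphs}\label{sec:con}

\subsection{Half of an elliptic quadric}
Fix $\gamma\in L$ with $N(\gamma)=-1$; it is a nonsquare in $L$. Define
\[
E=\{y^2:y\in L,\ N(y)\in X\},\qquad H=E\cup\gamma E.
\]
The union is disjoint, so $|H|=|X|(q^3+1)=(q^2-1)(q^3+1)/2$. Also $0\notin H$,
and $H=-H$ because $i^2=-1$ and $N(i)=1$.

\begin{proposition}\label{prop:H}
For every $w\in L^\ast$, we have
$\widehat\one_H(w)=\frac{q^2-1}2-q^3\one_H(w)$.
\end{proposition}

\begin{proof}
Let $\cQ=\{x\in L^\ast:\Tr(N(x))=0\}$. Define $f(y^2)=h(N(y))$ for $y\in L$, and
$f=0$ on the nonsquares. This is well defined, and $f(-x)=f(x)$. Put
$g(x)=f(x/\gamma)$. Every $x\in L$ has the form $y^2$ or $\gamma y^2$, and in
both cases $\one_\cQ(x)=|h(N(y))|$ and $f(x)+g(x)=h(N(y))$. Hence
\begin{equation}\label{eq:split}
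2\cdot\one_H=\one_\cQ+f+g.
\end{equation}

The transform of $\one_\cQ$ is classical. Detect $\Tr(N(x))=0$ by a sum over
$d\in\F_q$, in which $d=0$ contributes nothing as $w\neq0$. Completing the square
and using \eqref{eq:gauss},
\[
1+\widehat\one_\cQ(w)
=\frac1q\sum_{d\in\F_q^\ast}\sum_{x\in L}\psi_K\bigl(dN(x)+\re(\bar wx)\bigr)
=\frac{G_K^2}q\sum_{d\in\F_q^\ast}\psi_K\Bigl(-\frac{N(w)}{4d}\Bigr)
=q^2-q^3\one_\cQ(w).
\]

Next we show that $\widehat f(w)=-q^3f(w)$. By definition,
\[
\widehat f(w)=\frac12\sum_{y\in L}h(N(y))\,\psi_K(\re(\bar wy^2)).
\]
Replace $h(N(y))$ by its expression from Lemma~\ref{lem:h}. In the terms
containing $\psi_K(-tN(y))$, substitute $iy$ for $y$, which fixes $N(y)$ and
negates $y^2$. The result is
\begin{equation}\label{eq:fhat}
\widehat f(w)=-\frac{\eta(2)}{2G_K}\sum_{t\in X}\Delta(B_t),\qquad
B_t(y)=tN(y)+\re(\bar wy^2).
\end{equation}
Here $B_t$ is a binary form over $K$. With $w=a+bi$ and $y=u+vi$, it equals
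$(t+a)u^2+2buv+(t-a)v^2$, so $\det B_t=t^2-N(w)$. By Lemma~\ref{lem:bin}, only a
$t\in X$ with $t^2=N(w)$ can contribute to \eqref{eq:fhat}. Such a $t$ exists if
and only if $w=y_0^2$ with $N(y_0)\in X\cup-X$, that is, if and only if
$f(w)\neq0$. In that case it is unique, namely $t=f(w)N(y_0)$. Writing
$\bar y_0y=u'+v'i$, we then have
\[
B_t(y)=f(w)(u'^2+v'^2)+u'^2-v'^2=
\begin{cases}
2u'^2&\text{if }f(w)=1,\\
-2v'^2&\text{if }f(w)=-1.
\end{cases}
\]
So $\Delta(B_t)=2\eta(2)f(w)q^3G_K$, and \eqref{eq:fhat} gives
$\widehat f(w)=-q^3f(w)$ in all cases.

Finally, $\bar\gamma=-1/\gamma$ gives
$\widehat g(w)=\widehat f(\bar\gamma w)=-q^3f(-w/\gamma)=-q^3g(w)$. Add the three
transforms and use \eqref{eq:split}.
\end{proof}

\subsection{Disjoint multiples of $H$}
Let $U$ be the subgroup of order $q^2+q+1$ of $K^\ast$. Its order is odd, so its
elements are squares.

\begin{proposition}\label{prop:W}
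Let $W\subseteq U$ be a set of $M\geq1$ elements such that
\begin{equation}\label{eq:W}
\eta\bigl(2(\alpha+\beta)\bigr)=-1\quad
\text{for all distinct }\alpha,\beta\in W.
\end{equation}
Then $(L,+)$ carries a strongly regular Cayley graph with parameters
\eqref{eq:par}, where $r=M(q^2-1)/2$.
\end{proposition}

\begin{proof}
For $\alpha\in W$, choose $z_\alpha\in K^\ast$ with $z_\alpha^{q-1}=\alpha$.
Changing its sign if necessary, assume that $z_\alpha$ is a square in $K$. Let
$\alpha\neq\beta$ and $z=z_\alpha/z_\beta$. Then $z\notin\F_q$, and
$2(z+z^q)=(z/\beta)\cdot2(\alpha+\beta)$ is a nonsquare. So $X\cap zX=\emptyset$
by Lemma~\ref{lem:dis}. Write $z=\xi^2=N(\xi)$ with $\xi\in K$. Then
$zE=\{y^2:N(y)\in zX\}$, which is disjoint from $E$. Both sets consist of squares
of $L$, so $H\cap zH=\emptyset$.

Thus the sets $z_\alpha H$ are pairwise disjoint, and so are the sets
$z_\alpha^{-1}H$. Put
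\[
D=\bigcup_{\alpha\in W}z_\alpha H,\qquad
D'=\bigcup_{\alpha\in W}z_\alpha^{-1}H.
\]
Then $D=-D\subseteq L^\ast$ and $|D|=r(q^3+1)$. By Proposition~\ref{prop:H},
\[
\widehat\one_D(w)=\sum_{\alpha\in W}\widehat\one_H(z_\alpha w)
=r-q^3\one_{D'}(w)\qquad(w\neq0),
\]
and Lemma~\ref{lem:srg} applies. (The graph is not complete, since $4$ divides
$r$ but not $q^3-1$.)
\end{proof}

\section{Finding $W$ satisfying condition \eqref{eq:W}}\label{sec:find}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases $q\equiv3\pmod4$ and $M$ divides $q^2+q+1$. Let $W$ be the subgroup
of order $M$ of $U$. By Proposition~\ref{prop:W}, it suffices to show that
$\eta(2)\eta(1+\zeta)=-1$ for all $\zeta\in W\setminus\{1\}$.

(i) Here $q\equiv7\pmod8$, so $\eta(2)=1$, while $1+\zeta=-\zeta^2$ is a
nonsquare.

(ii) Here $q\equiv3\pmod8$, so $\eta(2)=-1$. Also $q^j\equiv2\pmod7$ for $j=1$ or
$2$, so $1+\zeta=(1-\zeta^2)/(1-\zeta)=(1-\zeta)^{q^j-1}$ is a nonzero square.
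\end{proof}

\begin{example}
For $q=7$ and $W=\{1,2,4\}$, the elements $2(\alpha+\beta)$ are the nonsquares
$3,5,6$ of $\F_7$. The graph has parameters $(117649,24768,5057,5256)$.
\end{example}

\section{Discussion}\label{sec:dis}

Proposition~\ref{prop:W} does not require $W$ to be a subgroup. For large $q$, we
can therefore choose $W$ one element at a time, by the standard argument of
Graham and Spencer~\cite{GS}. We use Weil's bound \cite[Theorem~5.41]{LN}: if a
monic polynomial $P\in\F_q[T]$ is not a square and has $d$ distinct roots in its
splitting field, then $|\sum_{t\in\F_q}\eta(P(t))|\leq(d-1)\sqrt q$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
A single element of $U$ satisfies \eqref{eq:W}. Suppose that
$\{\alpha_1,\dots,\alpha_m\}\subseteq U$ satisfies \eqref{eq:W}, where
$1\leq m<M$. We find one more element.

Since $-1\notin U$, we may put $a_0=0$ and $a_j=1/(1+\alpha_j)$ for
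$1\leq j\leq m$. These elements are distinct and different from $1$. For
$\theta\in K$, let $\rho_j=\theta+a_j(\theta^q-\theta)$. Each equation
$\rho_j=\rho_k^q$, with $0\leq j,k\leq m$, is a polynomial equation in $\theta$
of degree at most $q^2$ whose linear coefficient $1-a_j$ is nonzero. As
$M^2q^2<q^3$, we can fix a $\theta$ satisfying none of them. Then the $\rho_j$
lie outside $\F_q$. They are distinct, because $\theta=\rho_0\notin\F_q$, and no
two are conjugate over $\F_q$. Hence
\[
P_j(T)=(T+\rho_j)(T+\rho_j^q)(T+\rho_j^{q^2}),\qquad0\leq j\leq m,
\]
are distinct irreducible cubics over $\F_q$, and $\eta(t+\rho_j)=\eta(P_j(t))$
for $t\in\F_q$.

For $t\in\F_q$, put $\alpha(t)=(t+\theta)^{q-1}=(t+\theta^q)/(t+\theta)\in U$.
Then $\alpha(t)+\alpha_j=(1+\alpha_j)(t+\rho_j)/(t+\rho_0)$, so
\[
\eta\bigl(2(\alpha(t)+\alpha_j)\bigr)=\epsilon_j\,\eta(P_0(t)P_j(t))\in\{1,-1\},
\qquad\epsilon_j=\eta(2(1+\alpha_j)).
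\]
Expanding the product below and applying Weil's bound to its $2^m-1$ nontrivial
terms, we see that the number of $t$ for which all $m$ values are $-1$ is
\[
2^{-m}\sum_{t\in\F_q}\prod_{j=1}^m\bigl(1-\epsilon_j\,\eta(P_0(t)P_j(t))\bigr)
\geq2^{-m}\bigl(q-(2^m-1)(3m+2)\sqrt q\bigr).
\]
This is positive, because $\sqrt q\geq3M\cdot2^{M-1}$. For such a $t$, the
element $\alpha(t)$ differs from every $\alpha_j$, since $4\alpha_j$ is a square.
By induction we obtain a set of size $M$ satisfying \eqref{eq:W}, and
Proposition~\ref{prop:W} applies.
\end{proof}

Two questions are left open by this approach.

\begin{problem}
How large can a subset of $U$ satisfying \eqref{eq:W} be? The proof above gives
about $\frac12\log_2q$ elements.
\end{problem}

\begin{problem}
Does Theorem~\ref{thm:large} have an analogue for $q\equiv1\pmod4$? The
cancellation in Lemma~\ref{lem:bin} is used above with $-1$ a nonsquare.
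\end{problem}

\end{document}
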